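\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Inefficiency of Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Brandl, Huang, and Jain: for tail-regular signals with exponent at least one, a planner who controls disclosure and transfers can make the expected number of mistakes finite only if, almost surely, he offers nearly maximal transfers infinitely often. The proof follows the planner's belief along a single realization. It uses Bayes' rule, one bound on the mistake probability, and an elementary product inequality. Of the signal distribution it requires only a linear upper bound on the tails, so it also proves the authors' conjecture that tail regularity can be dropped.
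\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Why can a planner not make a society learn quickly by choosing what its members see? In the sequential model of \citet{banerjee} and \citet{bhw}, each agent guesses a binary state from a private signal and the actions of earlier agents. Learning is called \emph{efficient} when the expected number of wrong guesses is finite. \citet*{bhj}, henceforth BHJ, add a planner who filters the history and may subsidize either action. Their main theorem concerns signals whose tails behave like $q^\alpha$ with $\alpha\geq1$. It says that efficient learning then requires infinitely many offers that come arbitrarily close to the full value of a correct decision.

BHJ prove this by bounding the expected absolute change in the planner's log-likelihood ratio in each period. The expectation includes the rare, large jump that occurs when an agent goes against the herd. To control it, they derive two-sided asymptotics for the conditional signal distributions (their Lemma~3), expand the two possible log-likelihood increments (Lemma~4), and treat three ranges of cutoffs separately (Lemma~2). They combine the resulting bound with a comparison of mistake probabilities (Lemma~1), a truncation, and Fatou's lemma.

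We show that the jumps need not be estimated at all. If learning is efficient, then on almost every realization all agents from some date on take the correct action. It is therefore enough to ask how much the planner learns from a \emph{conforming} action, and Bayes' rule answers this in one line. In the high state, such an action removes at most a fraction $F_\ell(c)$ of his remaining doubt, where $F_\ell(c)$ is the probability that the agent would have dissented in the low state. Efficiency makes the agents' own doubts summable. With thin tails and transfers bounded away from the maximum, these fractions are then summable too. So the planner's doubt never vanishes, although efficiency requires that it does.

Written out, this argument consists of one lemma and one paragraph, and it relies on no earlier result about social learning. It involves no log-likelihood ratios, asymptotic expansions, or martingale theory. It also needs no lower bound on the tails. As a result, Theorem~\ref{thm:main} contains both the theorem of BHJ and the extension conjectured in their concluding section, which covers Gaussian signals. A small change to the last step handles some thicker tails as well (Theorem~\ref{thm:concave}).

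\subsection*{Related Literature}
Without a planner, unbounded signals make the number of mistakes finite almost surely \citep{ss}. The speed of this convergence is studied by \citet{hmt} and by \citet{rv}, who introduce the efficiency criterion and characterize when it holds.

The closest work is that of BHJ, which to our knowledge contains the only earlier proof of their theorem. The model is theirs, as is the plan of showing that summable mistake probabilities keep the planner from becoming certain. We also keep two of their elementary observations and prove them again below. A private signal reduces the mistake probability by at most a constant factor (their Lemma~1), and a transfer bounded away from one changes the cutoff by at most a constant factor. Our contribution is the pathwise argument that makes their Lemmas~2--4 and their concluding limit argument unnecessary.

Deciding whether a run of identical actions survives by means of an infinite product is an old idea, which goes back at least to \citet{cover}. \citet{abmpt} apply it to herds of misspecified agents. Our last step is closest to the proof of Theorem~1 in \citet{dot}, who show that no decision rules achieve almost sure learning when likelihood ratios are bounded. There, the convergence of the relevant series comes from the bound on likelihood ratios. Here signals may be unbounded, and it has to come from the agents' incentives.

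\section{Model}\label{sec:model}

We use the model of BHJ, except that we do not assume symmetric signals and we weaken the condition on the tails.

\subsection{Setup}
The state $\theta\in\{h,\ell\}$ is uniformly distributed. We write $\PP_h,\PP_\ell$ and $\EE_h,\EE_\ell$ for probabilities and expectations given the state. Agents $t=1,2,\ldots$ act in turn. Agent $t$ chooses $a_t\in\{h,\ell\}$ and earns one if $a_t=\theta$ and zero otherwise. Private signals are i.i.d.\ given $\theta$, and we identify the signal of agent $t$ with the probability $q_t$ that it assigns to state $h$. Its conditional CDFs $F_h$ and $F_\ell$ are continuous, and $F=\frac12(F_h+F_\ell)$.

Because $q_t$ is a posterior, $dF_h=2q\,dF$ and $dF_\ell=2(1-q)\,dF$. As $F$ has no atoms, the two conditional distributions have the same null sets as $F$. As $F$ also has mean $1/2$, it puts mass on both sides of $1/2$. Hence
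\begin{equation}\label{eq:eps}
\eps:=\min\{F_h(1/2),\,1-F_\ell(1/2)\}>0.
\end{equation}

\subsubsection*{Thin Tails}
We say that signals have \emph{thin tails} if, for some $K<\infty$,
\begin{equation}\label{eq:thin}
F(q)\leq Kq\quad\text{and}\quad 1-F(1-q)\leq Kq\qquad\text{for all }q\in[0,1].
\end{equation}
It suffices to check this for small $q$, since $K$ can be enlarged. BHJ assume symmetric signals, so that $1-F(1-q)=F(q)$, which are \emph{tail-regular}, meaning that $F(q)=\Theta(q^\alpha)$ as $q\to0$. When $\alpha\geq1$, such signals satisfy \eqref{eq:thin} because $q^\alpha\leq q$. Gaussian signals with a common variance satisfy it too, although they are not tail-regular.\footnote{By Markov's inequality, \eqref{eq:thin} holds whenever $1/q_t$ and $1/(1-q_t)$ have finite means. For Gaussian signals, each of these is, in either state, one plus a lognormal variable.}

\subsubsection*{Efficiency Criterion}
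Learning is \emph{efficient} if the expected number of mistakes, $\sum_{t}\PP[a_t\neq\theta]$, is finite.

\subsection{Planner's Intervention}
The planner sees actions, but not signals or the state. His policy is commonly known and has two parts.

\subsubsection*{Information Disclosure}
Let $\mathscr H_t$ be the information generated by the actions and disclosures before date $t$, and let $\pi_t=\PP[\theta=h\mid\mathscr H_t]$ be the planner's belief. He sends agent $t$ a message that depends on $\mathscr H_t$ and on an independent random draw. As in BHJ, the message is identified with the \emph{social belief} $\nu_t$ that it induces. Thus
\begin{equation}\label{eq:beliefs}
\PP[\theta=h\mid\nu_t]=\nu_t\quad\text{and}\quad\PP[\theta=h\mid\mathscr H_t,\nu_t]=\pi_t,
\end{equation}
and $q_t$ is independent of $(\mathscr H_t,\nu_t)$ given $\theta$.

Both beliefs lie in $(0,1)$ almost surely. Indeed, the event $\{\pi_t=1\}$ is null in state $\ell$. It is determined by finitely many signals and draws, whose joint law has the same null sets in both states, so it is null in state $h$ as well. The same reasoning applies to $\{\pi_t=0\}$ and to $\nu_t$.

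\subsubsection*{Transfers}
The planner also announces a transfer $\tau_t=\tau_t(\nu_t)$. If it is positive, the agent receives $\tau_t$ for choosing $h$. If it is negative, she receives $|\tau_t|$ for choosing $\ell$. As in BHJ, $|\tau_t(\nu)|<1$ for all $\nu\in(0,1)$. The planner's \emph{budget} is $\sum_t\EE[|\tau_t|]$.

\subsection{Agents' Decisions Under Intervention}
Agent $t$ sees $(q_t,\nu_t)$, and her posterior odds on $h$ are $q_t\nu_t/((1-q_t)(1-\nu_t))$. She chooses $h$ when these odds are at least $(1-\tau_t)/(1+\tau_t)$, that is, when $q_t\geq c_t$, where
\begin{equation}\label{eq:cutoff}
c_t:=\frac{(1-\nu_t)(1-\tau_t)}{\nu_t(1+\tau_t)+(1-\nu_t)(1-\tau_t)}\leq\frac{2(1-\nu_t)}{1-|\tau_t|}.
\end{equation}
The inequality holds because the denominator of $c_t$ is a weighted average of $1+\tau_t$ and $1-\tau_t$. Ties have probability zero.

\section{A Benchmark}\label{sec:benchmark}

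To see where incentives must enter, suppose that the planner could prescribe deterministic cutoffs $c_t\in(0,1/2]$ for the duration of a run of high actions. In state $\theta$, the run lasts forever with probability $\prod_t(1-F_\theta(c_t))$. So a correct run can survive, while an incorrect run almost surely ends, exactly when
\[
\sum_t F_h(c_t)<\infty\quad\text{and}\quad\sum_t F_\ell(c_t)=\infty.
\]
Bounded likelihood ratios make these two conditions incompatible, which is the argument of \citet{dot}. Unbounded ones do not, as \citet{cover} observed. For instance, if $F(q)=q$, then $F_h(q)=q^2$ and $F_\ell(q)=2q-q^2$, and $c_t=1/(t+1)$ meets both conditions.

The product argument alone therefore gives no impossibility result here. What closes the gap is that, when agents optimize and transfers are bounded away from one, efficiency makes the cutoffs \emph{themselves} summable in state $h$. Under thin tails, this rules out the second condition.

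\section{Results}\label{sec:results}

For symmetric tail-regular signals with $\alpha\geq1$, the following is Theorem~1 of BHJ.

\begin{theorem}\label{thm:main}
Suppose signals have thin tails. For every disclosure policy and every transfer scheme under which learning is efficient,
\[
\limsup_{t\to\infty}|\tau_t(\nu_t)|=1\quad\text{almost surely.}
\]
\end{theorem}

BHJ conjecture that their theorem remains true whenever both tails are at most as thick as those of some tail-regular distribution with $\alpha\geq1$. Every such distribution satisfies \eqref{eq:thin}, so Theorem~\ref{thm:main} confirms the conjecture. Its conclusion implies that $\sum_t|\tau_t|=\infty$ almost surely, which gives the following.

\begin{corollary}\label{cor:budget}
If signals have thin tails, then every intervention with a finite budget, and in particular every intervention without transfers, leaves learning inefficient.
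\end{corollary}

\subsection*{Thicker Tails}
The linear bound in \eqref{eq:thin} can be replaced by a concave one. This extension plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:concave}
Let $G\colon[0,1]\to[0,\infty)$ be concave, nondecreasing, and positive on $(0,1]$, with $\int_0^1dq/G(q)=\infty$. If $F(q)\leq G(q)$ and $1-F(1-q)\leq G(q)$ for all $q\in[0,1]$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

For example, let $F$ be symmetric, and positive and concave on some interval $(0,q_0]$. Taking $G(q)=F(\min\{q,q_0\})/F(q_0)$ shows that no finite budget achieves efficiency if $\int_0^1dq/F(q)=\infty$. This is the condition that \citet{rv} obtain for inefficiency without a planner. It holds when $F(q)=q\log(1/q)$ near zero, a tail thicker than any allowed by \eqref{eq:thin}.

\section{Analysis}\label{sec:analysis}

We argue in state $h$, and call $1-\nu_t$ the agent's \emph{doubt} and $1-\pi_t$ the planner's doubt. The proof sets two inequalities against each other. The first limits how fast the planner's doubt can fall. The second shows that efficiency forces both doubts to fall fast. The Appendix contains the complete proofs of the lemma and the theorems.

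\subsection{Planner's Belief Dynamics}
In state $\ell$, given $(\mathscr H_t,\nu_t)$, agent $t$ chooses $h$ with probability $1-F_\ell(c_t)$. By \eqref{eq:beliefs} and Bayes' rule, almost surely on the event $\{a_t=h\}$,
\begin{equation}\label{eq:bayes}
1-\pi_{t+1}=\frac{(1-\pi_t)(1-F_\ell(c_t))}{\PP[a_t=h\mid\mathscr H_t,\nu_t]}\geq(1-\pi_t)(1-F_\ell(c_t)).
\end{equation}
We never need the update that follows a low action.

\subsection{Agent's Mistake Probability}
Wherever an agent puts her cutoff, there is one state in which she errs with probability at least $\eps$. She can therefore make mistakes rarely only if little uncertainty remains before her signal arrives. This is true whether we measure that uncertainty by her belief or by the planner's.

\begin{lemma}\label{lem:doubt}
For every $t$, and for both $x=\nu_t$ and $x=\pi_t$,
\[
\EE_h[1-x]\leq\frac2\eps\,\PP[a_t\neq\theta].
\]
\end{lemma}

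\subsection{Proof Sketch of Theorem~\ref{thm:main}}
If learning is efficient, then almost surely in state $h$ the agents eventually all choose $h$ and, by Lemma~\ref{lem:doubt}, both doubts are summable over time. If transfers stay away from one, then \eqref{eq:cutoff} and thin tails pass summability from $1-\nu_t$ to $c_t$, and from $c_t$ to $F_\ell(c_t)$. By \eqref{eq:bayes}, from some date on the planner's doubt can then never fall below half of its value at that date. So it is not summable after all.

\section{Conclusions}\label{sec:conclusion}

The impossibility found by BHJ can be read off the final herd. If its members are confident enough for learning to be efficient, then without large transfers they would have been too unlikely to dissent in the other state, and their agreement cannot make the planner certain.

The argument in state $h$ uses only the lower tail of $F$. One thin tail is thus enough to make $\limsup_t|\tau_t|=1$ with probability at least one half under efficient learning, and hence to rule out a finite budget. BHJ note the corresponding fact for asymmetric regular tails. We have not determined whether Theorem~\ref{thm:concave} holds without concavity, that is, whether disclosure can restore efficiency for some irregular $F$ with $\int_0^1dq/F(q)=\infty$.

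\appendix
\section*{Appendix: Proofs}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:doubt}}]
Let $\mathscr G$ be generated by $\nu_t$ if $x=\nu_t$, and by $(\mathscr H_t,\nu_t)$ if $x=\pi_t$. In both cases $x=\PP[\theta=h\mid\mathscr G]$, the cutoff $c_t$ is $\mathscr G$-measurable, and $q_t$ is independent of $\mathscr G$ given $\theta$. Hence
\[
\PP[a_t\neq\theta\mid\mathscr G]=xF_h(c_t)+(1-x)(1-F_\ell(c_t))\geq\eps\,x(1-x),
\]
since, by \eqref{eq:eps}, the first term is at least $\eps x$ if $c_t\geq1/2$, and the second is at least $\eps(1-x)$ otherwise. Now take expectations and use
\[
\EE[x(1-x)]=\EE[\one(\theta=h)(1-x)]=\tfrac12\,\EE_h[1-x].\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose learning is efficient. Then the number of mistakes has finite mean under $\PP_h$, and by Lemma~\ref{lem:doubt} so do $\sum_t(1-\nu_t)$ and $\sum_t(1-\pi_t)$. Thus, $\PP_h$-almost surely,
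\begin{equation}\label{eq:path}
a_t=h\text{ for all large }t,\qquad\sum_t(1-\nu_t)<\infty,\qquad\sum_t(1-\pi_t)<\infty.
\end{equation}
Discarding a further null set, fix a realization on which \eqref{eq:path} holds, all beliefs lie in $(0,1)$, and \eqref{eq:bayes} holds whenever $a_t=h$. Suppose that $\limsup_t|\tau_t|<1$ on this realization. Then $\sum_tc_t<\infty$ by \eqref{eq:cutoff}.

Since $F_\ell(c_t)\leq2F(c_t)\leq2Kc_t$, we can choose $T$ such that $\sum_{t\geq T}F_\ell(c_t)\leq1/2$ and $a_t=h$ for all $t\geq T$. Iterating \eqref{eq:bayes}, and using $\prod_t(1-z_t)\geq1-\sum_tz_t$ for $z_t\in[0,1]$, we get for every $n>T$
\[
1-\pi_n\geq(1-\pi_T)\prod_{t=T}^{n-1}(1-F_\ell(c_t))\geq\frac{1-\pi_T}{2}>0.
\]
This contradicts \eqref{eq:path}. Hence $\limsup_t|\tau_t|=1$ holds $\PP_h$-almost surely.

Exchanging the labels $h$ and $\ell$ replaces $(q_t,\nu_t,\pi_t,\tau_t)$ by $(1-q_t,1-\nu_t,1-\pi_t,-\tau_t)$ and preserves all hypotheses. So the same holds $\PP_\ell$-almost surely.
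\end{proof}

The extension to thicker tails changes only the second paragraph of this proof.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:concave}}]
Write $y_t=1-\pi_t>0$. As above, it suffices to derive a contradiction on a realization that satisfies \eqref{eq:bayes}, \eqref{eq:path}, and $\sum_tc_t<\infty$.

Since $G$ is concave and $G(0)\geq0$, the ratio $G(q)/q$ is nonincreasing. As $G$ is nondecreasing, it follows that for all $c,y\in(0,1]$,
\begin{equation}\label{eq:G}
yG(c)\leq(y+c)G(y)\qquad\text{and}\qquad G\geq G(y)/2\ \text{ on }[y/2,1].
\end{equation}
Because $c_t\to0$, there is a $T$ such that $a_t=h$ and $F_\ell(c_t)\leq1/2$ for all $t\geq T$. For such $t$, \eqref{eq:bayes} gives $y_{t+1}\geq y_t/2$ and
\[
y_t-y_{t+1}\leq y_tF_\ell(c_t)\leq2y_tG(c_t)\leq2(y_t+c_t)G(y_t).
\]
The second bound in \eqref{eq:G} now yields
\[
\int_{y_{t+1}}^{y_t}\frac{dq}{G(q)}\leq4(y_t+c_t),
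\]
which is also true when $y_{t+1}\geq y_t$, since the left side is then nonpositive. Summing over $t\geq T$ and using $y_t\to0$, we obtain
\[
\int_0^{y_T}\frac{dq}{G(q)}\leq4\sum_{t\geq T}(y_t+c_t)<\infty.
\]
As $1/G$ is bounded on $[y_T,1]$, this contradicts $\int_0^1dq/G(q)=\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Arieli et~al.(2025)Arieli, Babichenko, M\"uller, Pourbabaee, and Tamuz]{abmpt}
I.~Arieli, Y.~Babichenko, S.~M\"uller, F.~Pourbabaee, and O.~Tamuz.
The hazards and benefits of condescension in social learning.
\emph{Theoretical Economics}, 20:27--56, 2025.

\bibitem[Banerjee(1992)]{banerjee}
A.~V. Banerjee.
A simple model of herd behavior.
\emph{Quarterly Journal of Economics}, 107:797--817, 1992.

\bibitem[Bikhchandani et~al.(1992)Bikhchandani, Hirshleifer, and Welch]{bhw}
S.~Bikhchandani, D.~Hirshleifer, and I.~Welch.
A theory of fads, fashion, custom, and cultural change as informational cascades.
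\emph{Journal of Political Economy}, 100:992--1026, 1992.

\bibitem[Brandl et~al.(2026)Brandl, Huang, and Jain]{bhj}
F.~Brandl, W.~Huang, and A.~Jain.
On the inefficiency of social learning.
arXiv:2602.08812, 2026.

\bibitem[Cover(1969)]{cover}
T.~M. Cover.
Hypothesis testing with finite statistics.
\emph{Annals of Mathematical Statistics}, 40:828--835, 1969.

\bibitem[Drakopoulos et~al.(2013)Drakopoulos, Ozdaglar, and Tsitsiklis]{dot}
K.~Drakopoulos, A.~Ozdaglar, and J.~N. Tsitsiklis.
On learning with finite memory.
\emph{IEEE Transactions on Information Theory}, 59:6859--6872, 2013. arXiv:1209.1122.

\bibitem[Hann-Caruthers et~al.(2018)Hann-Caruthers, Martynov, and Tamuz]{hmt}
W.~Hann-Caruthers, V.~V. Martynov, and O.~Tamuz.
The speed of sequential asymptotic learning.
\emph{Journal of Economic Theory}, 173:383--409, 2018.

\bibitem[Rosenberg and Vieille(2019)]{rv}
D.~Rosenberg and N.~Vieille.
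On the efficiency of social learning.
\emph{Econometrica}, 87:2141--2168, 2019.

\bibitem[Smith and S{\o}rensen(2000)]{ss}
L.~Smith and P.~S{\o}rensen.
Pathological outcomes of observational learning.
\emph{Econometrica}, 68:371--398, 2000.

\end{thebibliography}

\end{document}
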